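# Cost Equivalence Is Decidable at All Simple Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two programs are cost equivalent if no context can tell them apart by counting evaluation steps. We prove that cost equivalence is decidable for the simply typed λ-calculus with recursion, at every order. The result holds whether one counts explicit ticks, all β-steps or, for η-long terms, the interaction steps of the checkers calculus. It rests on an exact description of what typed contexts observe: a sequential algorithm whose moves carry functionals counting how often arguments are used. In contrast, the improvement preorder, whose kernel is cost equivalence, is undecidable already at order three.

## 1 Introduction

One program fragment may replace another when no context observes the difference. If the replacement is meant as an optimization, the observation should include the cost of evaluation. This leads to Sands's *improvement* preorder [17]:

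$$t\sqsubseteq u\quad\text{if, for all contexts }C,\quad \mathrm{cost}(C\langle u\rangle)\le \mathrm{cost}(C\langle t\rangle).$$

Its kernel is *cost equivalence*. Both relations quantify over all contexts, and the basic problem is to eliminate that quantifier.

**Counting Interactions.** In the untyped λ-calculus this has been done for the cost that counts only the steps between a term and its context. Accattoli, Lancelot, Manzonetto and Vanoni [1] identify interaction equivalence with Böhm tree equality. Lancelot, Manzonetto, McCusker and Vanoni [9] identify interaction improvement with the preorder of a relational model, and leave typed calculi for future work. Their separating contexts are untyped, and we shall see that typed contexts observe strictly less.

**Types and Decidability.** With types, one may ask for an algorithm as well as a characterization. When cost is ignored, observational equivalence is decidable for the simply typed λ-calculus with ground constants [14], for unary PCF [10, 18] and for finitary PCF with control [5, 8]. These results rest on each type having finitely many equivalence classes.

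Counting removes this finiteness. The functions on Church numerals already include all polynomials over $\mathbb N$, pairwise inequivalent, and higher types include operations such as substitution on polynomials. Neighbouring problems are undecidable:

- equivalence of register automata over polynomials with substitution [4];
- Böhm tree equality of simply typed terms with recursion, by a recent theorem of Xiao and Sun [22], and hence their interaction equivalence in *untyped* contexts;
- equivalence in finitary PCF without control [11].

Ghica's slot games [7] are fully abstract for improvement, but in a language whose contexts have state. We know of no decision procedure for a cost-sensitive observational equivalence that covers all orders of a purely functional calculus.

**Deciding Cost Equivalence.** Our main result (Theorem 18) is such a procedure for the simply typed λ-calculus with recursion, together with an exact characterization of cost equivalence. It also decides typed interaction equivalence of η-long terms, and Sands's equivalence counting all β-steps. Without recursion, it decides the theory of the canonical term model over one constant and one unary function, which to our knowledge was open (see [2, Ch. 3] for these models). The result does not extend to the preorder: improvement is undecidable at order three (Theorem 20).

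**Control and Cost.** The proof has two stages. Sections 3 and 4 split a term into finitely many control states, each carrying a term of a purely *additive* calculus. The states are those of Berry and Curien's sequential algorithms [3]. The new point is that the costs attached to different moves can be chosen independently. To show this we let contexts refund costs, and then remove the refunds by polynomial extrapolation.

Section 5 decides the additive calculus. It uses a linear form of the Diller–Nahm interpretation [6], whose reading as a record of variable uses is due to Pédrot [15]. We show that boundedly many generic arguments detect every difference. This argument is inspired by Statman's finite completeness theorem [20] and by Lovász's homomorphism counts [12].

## 2 The Typed Calculus

This section presents the calculus and reduces several ways of counting to one. Its proofs are in the appendix.

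### 2.1 Terms and Their Costs

Types are $A,B::=o\mid A\to B$, with $o$ of order $0$. Terms are simply typed and generated by

$$t,u::=x\mid\lambda x.t\mid tu\mid\mu x.t\mid\top\mid\checkmark t .$$

The final answer $\top$ has type $o$, and the *tick* $\checkmark t$ has type $o$ when $t$ does. We put $\Omega=\mu x^o.x$. A *program* is a closed term of type $o$, and is evaluated by

$$(\lambda x.t)\,u\,\vec v\to t\{x{:=}u\}\,\vec v,\qquad(\mu x.t)\,\vec v\to t\{x{:=}\mu x.t\}\,\vec v,\qquad\checkmark t\to t .$$

If $P$ reaches $\top$, then $\mathrm{cost}(P)$ is the number of steps of the third kind. Otherwise it is $\infty$.

**Definition 1 (Improvement and cost equivalence).** For closed terms $t,u$ of the same type, $t\sqsubseteq u$ if $\mathrm{cost}(C\langle u\rangle)\le\mathrm{cost}(C\langle t\rangle)$ for all typed contexts $C$ that make them programs. We write $t\equiv u$ if $t\sqsubseteq u$ and $u\sqsubseteq t$.

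Tick-free terms admit two other natural costs. One counts all β-steps. The other is that of the *checkers calculus* [1]: every abstraction and application is coloured $\bullet$ or $\circ$, and only β-steps whose two colours differ are counted. *Interaction improvement* and *interaction equivalence* compare terms painted black in arbitrarily coloured contexts, which here are typed. A term is *η-long* if each subterm of function type is an abstraction or is applied to an argument.

**Proposition 2 (Other ways of counting).**

1. On tick-free η-long terms, interaction improvement is $\sqsubseteq$ and interaction equivalence is $\equiv$.
2. There is a computable map $t\mapsto t^\checkmark$ such that tick-free $t,u$ take the same number of β-steps in all tick-free contexts iff $t^\checkmark\equiv u^\checkmark$. Divergence counts as $\infty$.

### 2.2 Finite Terms

A term is *finite* if $\mu$ occurs only in $\Omega$. We interpret finite terms in the full set-theoretic type hierarchy over $O=\mathbb Q\cup\{\infty\}$, with $[\![\top]\!]=0$, $[\![\Omega]\!]=\infty$ and $[\![\checkmark t]\!]=1+[\![t]\!]$. A finite program denotes its cost.

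**Lemma 3 (Finite terms suffice).**

1. From $t$ one can compute a finite $t^{\mathrm{fin}}\equiv t$.
2. For finite $t,u$, we have $t\sqsubseteq u$ iff $[\![u\vec b]\!]\le[\![t\vec b]\!]$ for all finite closed arguments $\vec b$.

**Example 4.** The terms $\lambda fgx.f(g(f(gx)))$ and $\lambda fgx.f(g(g(fx)))$ are cost equivalent. Indeed, a finite closed term of type $o\to o$ denotes a constant function or a *shift* $v\mapsto k+v$, and shifts commute. The two Böhm trees differ, so the untyped characterization fails for typed contexts.

An *interface* $\Gamma$ is a finite list of typed variables. Each $x\in\Gamma$ has type $\Gamma_x\to o$, where the interface $\Gamma_x$ lists its arguments. We write $\Gamma_{xy}$ for $(\Gamma_x)_y$. An *environment* $b$ for $\Gamma$ gives each $x$ a function $b_x$ from environments for $\Gamma_x$ to $O$.

Every finite closed term is βη-equal to some $\lambda\Gamma.M$, where $M$ is a *normal form over* $\Gamma$:

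$$M::=\top\mid\Omega\mid\checkmark M\mid x(N),\qquad N=(N_y)_{y\in\Gamma_x}.$$

Here $N_y$ is a normal form over $\Gamma,\Gamma_{xy}$ and stands for the argument $\lambda\Gamma_{xy}.N_y$. Thus $[\![N]\!]b$ is an environment for $\Gamma_x$.

## 3 Separating Control from Cost

### 3.1 Additive Terms and States

*Additive terms* are the simply typed terms over a base type $\iota$, with constants $0$, $1$, addition, and multiplication by each fixed $\theta\in\mathbb Q$. There is no product of two terms. They are interpreted in the full hierarchy over $\mathbb Q$. Tuples and product types abbreviate lists of terms and of types, by currying.

For additive terms $U,V$ of type $\iota$, we write $U\approx V$ if they have the same value under every substitution of *closed additive terms* for their free variables.

**Definition 5 (States).** The following notions are defined by induction on $\Gamma$.

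1. A *query* on $\Gamma$ is a pair $(x,c)$, where $x\in\Gamma$ and $c$ is a state of $\Gamma_x$.
2. An *event* on $\Gamma$ is a pair $((x,c),r)$, where $(x,c)$ is a query on $\Gamma$ and $r$ is a query on $\Gamma_x$ that is open in $c$. This event *answers* $(x,c)$.
3. A query $(x,c)$ is *open* in a set $s$ of events if $s$ does not answer it, and either $c=\emptyset$ or $c=c_0\cup\{(r,r')\}$ for some $((x,c_0),r)\in s$.
4. The *states* of $\Gamma$ are generated from $\emptyset$ by repeatedly adding an event that answers an open query.

The event $((x,c),r)$ says that $x$, having learned $c$ about its arguments, next asks them $r$. Each interface has finitely many states, and they can be listed.

Call $c$ a *node* of $x$ in $s$ if $(x,c)$ is open or answered in $s$. The nodes are exactly $\emptyset$ and the sets $c_0\cup\{(r,r')\}$ where $((x,c_0),r)\in s$ and $(r,r')$ is an event.

We attach additive types to states and events:

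$$L(s)=\prod_{e\in s}L(e),\qquad L\big((x,c),(y,c')\big)=L(c)\to\iota\times L(c').$$

The *datum* of an event is an element of the interpretation of its type. It turns the data of the arguments into a cost and into data for the next query.

**Definition 6 (Realizability).** An environment $b$ *realizes* the event $e=((x,c),(y,c'))$ with datum $\varphi_e$ if the following holds. Whenever $a\Vdash c:\psi$ and $\varphi_e(\psi)=(k,\chi)$, there is $a'\Vdash c':\chi$ such that

$$b_x(a)=k+a_y(a').$$

We write $b\Vdash s:\varphi$ if $b$ realizes each $e\in s$ with datum $\varphi_e$.

For example, let $g:o\to o$ have argument $w$. The only event for $g$ is $f=((g,\emptyset),(w,\emptyset))$. It is realized with datum $k\in\mathbb Q$ exactly by the shift $v\mapsto k+v$.

### 3.2 Outcomes

A state determines the behaviour of a term until the term asks an open query.

**Lemma 7 (Outcomes).** Given a normal form $M$ over $\Gamma$ and a state $s$ of $\Gamma$, one can compute an *outcome* $\mathrm{out}(M,s)$ of one of the forms below. Here $k,\chi$ are additive terms in a variable of type $L(s)$, and the stated equation holds whenever $b\Vdash s:\varphi$.

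1. $\infty$, with $[\![M]\!]b=\infty$.
2. $(\top,k)$, with $[\![M]\!]b=k(\varphi)$.
3. $(q,k,\chi)$, where $q=(x,c)$ is open in $s$, with $[\![M]\!]b=k(\varphi)+b_x(a)$ for some $a\Vdash c:\chi(\varphi)$.

*Proof.* By induction on $M$. The outcome of $\Omega$ is $\infty$ and that of $\top$ is $(\top,0)$. A tick adds $1$ to $k$.

For $M=x(N)$ we run a loop. It maintains a node $c$ of $x$ and additive terms $\psi$ such that

$$b\Vdash s:\varphi\quad\text{implies}\quad[\![N]\!]b\Vdash c:\psi(\varphi).$$

Initially $c=\emptyset$. If $(x,c)$ is open, return $((x,c),0,\psi)$. Otherwise $s$ contains an event $e=((x,c),(y,c'))$. The disjoint union $s\uplus c'$ is a state of $\Gamma,\Gamma_{xy}$, so we can compute $\mathrm{out}(N_y,s\uplus c')$. There are two cases.

- This outcome is $(r',k',\chi')$ with $r'$ a query on $\Gamma_{xy}$. Then $r'$ is open in $c'$. By the induction hypothesis, $[\![N]\!]b$ realizes the event $((y,c'),r')$ with datum $\lambda\xi.(k'(\varphi,\xi),\chi'(\varphi,\xi))$. Add this event to $c$ and this datum to $\psi$, and repeat.
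- Otherwise, let $(k,\chi)$ be the terms $\varphi_e(\psi)$. By the invariant and Definition 6, $[\![M]\!]b=k+[\![N_y]\!](b,a')$ for some $a'\Vdash c':\chi$. Return the outcome of $N_y$, with $\chi$ substituted for its variable of type $L(c')$ and with $k$ added to its cost. It is correct by the induction hypothesis.

The loop terminates because $c$ grows within a finite set. ∎

The *head* of an outcome is $\infty$, $\top$ or $q$. Its *bill* is, respectively, the additive term $0$, $k$ or $k+\kappa\chi$, where $\kappa:L(c)\to\iota$ is a fresh variable. Two normal forms over $\Gamma$ *agree* if, at every state, their outcomes have the same head and their bills are related by $\approx$.

**Proposition 8 (Soundness).** If $M$ and $M'$ agree, then $\lambda\Gamma.M\equiv\lambda\Gamma.M'$.

*Proof.* By Lemma 3, consider an environment $b$ given by closed terms $\lambda\Gamma_x.B_x$ in normal form. We grow a state $s$ and closed additive terms $\varphi$ with $b\Vdash s:\varphi$, starting from $\emptyset$.

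If the common head at $s$ is $\infty$ or $\top$, then $[\![M]\!]b=[\![M']\!]b$ by Lemma 7. If it is $q=(x,c)$, consider $\mathrm{out}(B_x,c)$.

- If this is $\infty$, both values are $\infty$.
- If it is $(\top,k)$, the two values are those of the two bills at $\varphi$ and $\kappa=\lambda\psi.k(\psi)$. They are equal by agreement.
- If it is $(r,k,\chi)$, then $b$ realizes $(q,r)$ with datum $\lambda\psi.(k(\psi),\chi(\psi))$. Add this event to $s$ and repeat.

There are finitely many states, so the process stops. ∎

## 4 Definability of States

For the converse, we must realize every state with arbitrary definable data. The difficulty is that a context pays for all its earlier moves before reaching a later one, so the data do not look independent. We first let contexts cancel what they have paid.

**Refunding Costs.** Write $g\triangleright k$ if $g:O\to O$ is the shift by $k\in\mathbb Q$. For each $\theta\in\mathbb Q$, add a constant $S_\theta:(o\to o)\to o\to o$. Its meaning is that $S_\theta g\triangleright\theta k$ if $g\triangleright k$, and $S_\theta g=g$ if $g$ is not a shift. *Scalar terms* are finite terms that may use these constants.

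For an additive type $\tau$, let $\tau^\sharp$ be $\tau$ with $\iota$ replaced by $o\to o$, and extend $\triangleright$ to a logical relation. Interpret $0$, $1$, $+$ and multiplication by $\theta$ as the identity, $\lambda v.\checkmark v$, composition and $S_\theta$. This turns each closed additive term $U$ into a scalar term $U^\sharp\triangleright U$.

**Lemma 9 (Definability).** For each interface $\Gamma$ there are scalar terms as follows.

1. For each event $e$, a term $\mathrm{Read}_e$ such that $\mathrm{Read}_e(b)\triangleright\varphi_e$ whenever $b$ realizes $e$ with datum $\varphi_e$. We write $\mathrm{Read}_s$ for the tuple $(\mathrm{Read}_e)_{e\in s}$.
2. For each state $s$, a term $\mathrm{Env}_s$. It takes $\varphi':L(s)^\sharp$ and a continuation $h_q:L(c)^\sharp\to o$ for each query $q=(x,c)$ open in $s$, and returns an environment $b$. If $\varphi'\triangleright\varphi$, then $b\Vdash s:\varphi$, and
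$$b_x(a)=h_q(\mathrm{Read}_c(a))$$
whenever $q=(x,c)$ is open in $s$ and $a$ realizes $c$ with some data.

*Proof.* By induction on $\Gamma$.

(1) Let $e=((x,c),r)$ with $r=(y,c')$. Define $\mathrm{Run}(b,\psi',h)=b_x(\mathrm{Env}_c(\psi',H))$, where $H_r=h$ and the other continuations are constantly $\Omega$.

Suppose that $b$ realizes $e$ with datum $\varphi_e$, that $\psi'\triangleright\psi$, and that $\varphi_e(\psi)=(k,\chi)$. Definition 6 and the induction hypothesis give

$$\mathrm{Run}(b,\psi',h)=k+h(\xi)\quad\text{for some }\xi\triangleright\chi .$$

Define $\mathrm{Read}_e(b)(\psi')=(k',\chi')$ by

$$k'=\lambda v.\mathrm{Run}(b,\psi',\lambda\xi.v),\qquad \chi'_j=\lambda\vec u\,v.\;S_{-1}\,k'\,\big(\mathrm{Run}(b,\psi',\lambda\xi.\,\xi_j\vec u\,v)\big),$$

where $j$ ranges over the components of $L(c')$. Then $k'\triangleright k$. In $\chi'_j$ the two occurrences of $k$ cancel, so $\chi'\triangleright\chi$.

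(2) Fix $x\in\Gamma$. We define a term $B_c(a)$ for each node $c$ of $x$, from larger nodes to smaller ones, and put $b_x=B_\emptyset$.

If $(x,c)$ is open, let $B_c(a)=h_{(x,c)}(\mathrm{Read}_c(a))$. If it is answered by $e=((x,c),r)$ with $r=(y,c')$, let

$$(k',\chi')=\varphi'_e(\mathrm{Read}_c(a)),\qquad B_c(a)=k'\big(a_y(\mathrm{Env}_{c'}(\chi',H))\big).$$

Here, for each $r'$ open in $c'$, the continuation $H_{r'}$ is constantly

$$S_{-1}\,k'\,\big(S_{-1}\,k'_1\,(B_{c\cup\{(r,r')\}}(a))\big),$$

where $k'_1$ is the first component of $\mathrm{Read}_{(r,r')}(a)(\chi')$.

Suppose $a\Vdash c:\psi$ and $\varphi_e(\psi)=(k,\chi)$. By the induction hypothesis, $(k',\chi')\triangleright(k,\chi)$ and $a'=\mathrm{Env}_{c'}(\chi',H)\Vdash c':\chi$. Hence

$$B_c(a)=k+a_y(a').\tag{1}$$

Suppose moreover that $a$ realizes $(r,r')$, with a datum whose cost at $\chi$ is $k_1$. Then $k'_1\triangleright k_1$. Writing $r'=(z,c'')$, we have $a_y(a')=k_1+a'_z(a'')$ for some $a''$ realizing $c''$. The term $a'_z(a'')$ equals the constant value of $H_{r'}$, so

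$$B_c(a)=k+k_1-k-k_1+B_{c\cup\{(r,r')\}}(a)=B_{c\cup\{(r,r')\}}(a).$$

Following a path of nodes from $\emptyset$, we get $b_x(a)=B_c(a)$ whenever $a$ realizes the node $c$. For answered nodes, (1) is then the condition of Definition 6. For open nodes, we obtain the required equation. ∎

**Removing the Refunds.** The constants $S_\theta$ do not add separating power, because they extrapolate Church numerals.

**Lemma 10 (Extrapolation).** If two finite terms have different values on some closed scalar arguments, they have different values on some finite closed arguments.

*Proof.* Replace the constants $S_{\theta_1},\dots,S_{\theta_l}$ in the arguments by variables $\nu_1,\dots,\nu_l$. Normalizing the two applications gives normal forms $R,R'$ over these variables.

Each $\nu_i$ has arguments $g:o\to o$ and $z:o$. With $f$ the event following Definition 6, let $s$ consist of the events

$$((\nu_i,\emptyset),(g,\emptyset))\quad\text{and}\quad((\nu_i,\{f\}),(z,\emptyset))\qquad(1\le i\le l).$$

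This is a state with no open query. The constant $S_\theta$ realizes these two events with data $0$ and $k\mapsto\theta k$. So does the Church numeral $\theta$, when $\theta$ is a positive integer.

By Lemma 7, the value of $R$ on such environments is either always $\infty$, or is given by one additive term applied to these data. In the second case, normalizing that term shows that the value is a polynomial in $\theta_1,\dots,\theta_l$. The same holds for $R'$. As the two values differ at some rational point, they differ at some point with positive integer coordinates. Substitute the corresponding Church numerals. ∎

**Proposition 11 (Completeness).** If $\lambda\Gamma.M\equiv\lambda\Gamma.M'$, then $M$ and $M'$ agree.

*Proof.* Suppose they disagree at $s$. We separate them by an environment $b=\mathrm{Env}_s(\varphi^\sharp,h)$, and conclude by Lemma 10.

If the heads differ, take any closed $\varphi$, and make each $h_q$ constantly $\top$ or constantly $\Omega$. By Lemmas 7 and 9, a term with head $q$ has a finite value iff $h_q$ is constantly $\top$. So we can make exactly one of the two values finite.

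If the heads coincide, take closed $\varphi$ and $\kappa$ on which the bills differ. When the head is a query $q$, put $h_q=\lambda\xi.\kappa^\sharp\xi\top$. By the same lemmas, $[\![M]\!]b$ and $[\![M']\!]b$ are the values of the two bills. ∎

## 5 Deciding Additive Equivalence

It remains to decide $\approx$. This relation is coarser than conversion modulo the vector space laws. For instance, $x(u)+x(v)\approx x(u+v)+x(0)$, because definable functions of type $\iota\to\iota$ are affine.

In this section, interfaces and environments are over $\iota$. We regard the constant $1$ as one more variable of type $\iota$, whose value is always $1$. Every additive term of type $\iota$ then has a computable normal form, which is a rational linear combination of terms $x(N)$ as in Section 2.2. Its *height* is its nesting depth.

### 5.1 Profiles

An additive function charges a cost of its own, and calls its arguments with certain multiplicities. We record the two parts separately.

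**Definition 12 (Profiles and tolls).** By induction on $\Gamma$ we define a set $P(\Gamma)$ of *profiles* and a set of *calls*

$$K(\Gamma)=\{(x,n):x\in\Gamma,\ n\in P(\Gamma_x)\}.$$

A profile $p$ gives each $x\in\Gamma$ a map $p_x$ from $P(\Gamma_x)$ to finitely supported functions $K(\Gamma_x)\to\mathbb Q$. We write $P_\tau$ for the set of such maps when $x$ has type $\tau$. A *toll* is any function $d:K(\Gamma)\to\mathbb Q$.

For an environment $b$, we write $b\sim(p,d)$ if, for all $x\in\Gamma$ and all $a\sim(n,d')$ on $\Gamma_x$,

$$b_x(a)=d(x,n)+\langle p_x(n),d'\rangle .$$

Here $\langle\cdot,\cdot\rangle$ is the sum of the pointwise products. We write $[\,\cdot\,]$ for the indicator function of a point.

For a normal form $U$ over $\Gamma$, define a finitely supported function $m_U(p)$ on $K(\Gamma)$, linearly in $U$, by

$$m_{x(N)}(p)=[x,n]+\sum_{(y,p')\in K(\Gamma_x)}p_x(n)(y,p')\cdot m_{N_y}(p,p')|_{\Gamma},\tag{2}$$

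where $n_y(p')=m_{N_y}(p,p')|_{\Gamma_{xy}}$. The bars denote restriction to the calls of an interface. We call $n$ the *profile of $N$ at $p$*, and write $m^z_U(p)$ for the restriction of $m_U(p)$ to calls of the variable $z$.

**Lemma 13.** If $b\sim(p,d)$, then $[\![U]\!]b=\langle m_U(p),d\rangle$. Consequently, $m_U=m_V$ implies $U\approx V$.

*Proof.* By induction on $U$. For $U=x(N)$, the induction hypothesis gives $[\![N]\!]b\sim(n,d')$, where $d'(y,p')=\langle m_{N_y}(p,p')|_\Gamma,d\rangle$. Hence $[\![U]\!]b=d(x,n)+\langle p_x(n),d'\rangle$, which is $\langle m_U(p),d\rangle$ by (2).

Applied to the body of a closed term, the first claim shows that the term has a profile and a toll. The second claim follows. ∎

### 5.2 Pools of Generic Arguments

Profiles range over infinite sets, so we replace them by formal names. A *pool* $J$ gives a set $J_\tau$ of names for each type. An *assignment* $\alpha\in J^\Gamma$ gives each variable of $\Gamma$ a name of its type.

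*Expressions* over $J$ are formal rational linear combinations of commutative monomials in *atoms*. Infinite combinations are allowed when $J$ is infinite. For $\tau=\Delta\to\iota$, the atoms are

$$T_\tau(F)\qquad\text{and}\qquad W_{i,y,\sigma}(F)\quad(i\in J_\tau,\ y\in\Delta,\ \sigma\in J^{\Delta_y}).$$

Here $F$ is a family of previously constructed expressions, indexed by the triples $(y',\sigma',z)$ with $y'\in\Delta$, $\sigma'\in J^{\Delta_{y'}}$ and $z\in\Delta_{y'}$.

For $z\in\Gamma$ and $\alpha\in J^\Gamma$, define $E^z(U,\alpha)$ linearly in $U$. For $x$ of type $\tau$, put

$$E^z(x(N),\alpha)=\delta_{xz}\,T_\tau(F)+\sum_{y\in\Gamma_x}\ \sum_{\sigma\in J^{\Gamma_{xy}}}W_{\alpha(x),y,\sigma}(F)\cdot E^z(N_y,\alpha\sigma),\tag{3}$$

where $\delta$ is Kronecker's symbol, $\alpha\sigma$ is the combined assignment, and

$$F=F(N,\alpha)=\big(E^{z'}(N_y,\alpha\sigma)\big)_{y,\sigma,z'}.$$

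Unfolded, (3) is a sum over *branches*. A branch is an occurrence of $z$ together with names for all the variables bound above it. It contributes a multiple of one monomial, and that monomial *displays* the chosen names in its subscripts $\sigma$. Thus each monomial comes from finitely many branches, and the sum makes sense for every pool.

Type-preserving permutations of names act on expressions, by renaming subscripts and reindexing families. This action commutes with $E$.

Fix normal forms $U_0,V_0$ over $\Gamma$. Let $v$ bound the number of variables in scope at any point of them, free variables included. Fix a pool $J$ with $3v$ names of each type, and an injective $\alpha_0\in J^\Gamma$. Only finitely many types matter, so expressions over $J$ are finite and their equality is decidable.

**Lemma 14 (Pool independence).** Let $J'\supseteq J$. Let $U,V$ be subterms of $U_0$ or $V_0$, with assignments $\alpha,\beta$ in $J$, and let $z,z'$ be variables of the same type in their respective scopes. Then $E^z(U,\alpha)=E^{z'}(V,\beta)$ holds over $J$ iff it holds over $J'$.

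*Proof.* By induction on the larger of the two heights.

First consider subterms $x(N)$ and $x'(N')$ of $U$ or $V$, with $x,x'$ of the same type and assignments $\gamma,\gamma'$ in $J$. We claim that $F(N,\gamma)=F(N',\gamma')$ over $J$ iff this holds over $J'$. Equality over $J'$ implies equality over $J$, by the induction hypothesis on each component. Conversely, suppose the families differ over $J'$ at a component $(y,\sigma,z'')$. Some permutation fixes the at most $2v$ names of $\gamma,\gamma'$ and moves the at most $v$ names of $\sigma$ into $J$. So we may assume that $\sigma$ is in $J$, and the induction hypothesis gives a difference over $J$.

By the claim, two branches with names in $J$ have the same monomial over $J$ iff they do over $J'$. Hence the two expressions are equal over $J$ iff, over $J'$, they have equal coefficients at all monomials displaying only names of $J$.

Any other monomial occurring in them displays at most $v$ names. A permutation fixing the names of $\alpha$ and $\beta$ moves these into $J$, and leaves both expressions unchanged. So equality of the coefficients above implies equality of all coefficients. ∎

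**Lemma 15 (Specialization).** If $E^z(U_0,\alpha_0)=E^z(V_0,\alpha_0)$ over $J$ for all $z\in\Gamma$, then $m_{U_0}=m_{V_0}$.

*Proof.* Let $J'_\tau=J_\tau\uplus P_\tau$. By Lemma 14, the equalities hold over $J'$. Given $p\in P(\Gamma)$, choose maps $\rho:J'_\tau\to P_\tau$ that are the identity on $P_\tau$ and satisfy $\rho\alpha_0=p$. It suffices to show, for subterms $U,V$ and assignments $\alpha,\beta$ in $J'$, that

$$E^z(U,\alpha)=E^{z'}(V,\beta)\quad\text{implies}\quad m^z_U(\rho\alpha)=m^{z'}_V(\rho\beta).$$

We use induction on the larger height. Consider the families $F(N,\gamma)$ in the atoms of these two expressions. By the induction hypothesis, such a family determines the profile $n$ of $N$ at $\rho\gamma$.

We may therefore evaluate these atoms as follows. Send $T_\tau(F)$ to $[n]$. Send $W_{i,y,\sigma}(F)$ to $\rho(i)(n)(y,\sigma)$ if all the names in $\sigma$ are profiles, and to $0$ otherwise.

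By finiteness of supports, only finitely many branches get a nonzero value. Comparing (3) with (2), the two expressions evaluate to $m^z_U(\rho\alpha)$ and $m^{z'}_V(\rho\beta)$. ∎

**Lemma 16 (Separation).** If $E^z(U_0,\alpha_0)\ne E^z(V_0,\alpha_0)$ over $J$ for some $z$, then $U_0\not\approx V_0$.

*Proof.* Consider these two expressions and all those nested in them. They are finitely many polynomials in atoms. Give the atoms rational values that make distinct polynomials take distinct values, and give $T_\iota()$ a nonzero value.

Distinct atoms with the same symbol then have distinct vectors of arguments. By interpolation, there are rational polynomials $t_\tau$ and $w_{i,y,\sigma}$ that produce the chosen values when used to interpret the symbols $T_\tau$ and $W_{i,y,\sigma}$.

By induction on $\tau=\Delta\to\iota$, define a *feature vector* $f_\tau(n)$ for $n\in P(\Delta)$, a function $d_\tau$, and profiles $p_i\in P_\tau$ for $i\in J_\tau$:

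$$f_\tau(n)_{y,\sigma,z}=\langle n_y(p_\sigma)|_z,\ d_{\tau_z}\rangle,\qquad d_\tau=t_\tau\circ f_\tau,\qquad p_i(n)=\sum_{y,\sigma}w_{i,y,\sigma}(f_\tau(n))\,[y,p_\sigma].$$

Here $\tau_z$ is the type of $z$, and $p_\sigma=(p_{\sigma(z)})_z$. An induction comparing (2) and (3) shows that, under this interpretation,

$$E^z(U,\alpha)\ \text{ evaluates to }\ \langle m^z_U(p_\alpha),d_{\tau_z}\rangle.\tag{4}$$

Next we construct, by induction on $\tau$, closed additive terms $G_i:\iota\to\tau$ with $G_i\,k\sim(p_i,\,k\,d_\tau)$ for all $k\in\mathbb Q$. Let $a\sim(n,d')$ be an environment for $\Delta$, and write $G_\sigma0$ for $(G_{\sigma(z)}0)_z$. Then

$$a_y(G_\sigma0)=d'(y,p_\sigma).$$

Replacing the component $G_{\sigma(z)}0$ by $G_{\sigma(z)}k$ increases this value by $k\,f_\tau(n)_{y,\sigma,z}$. So multiplication by each feature is definable from $a$, by a subtraction. By composition and linear combination, so is multiplication by any polynomial in the features. We can therefore define

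$$G_i\,k\,a=t_\tau(f_\tau(n))\cdot k+\sum_{y,\sigma}w_{i,y,\sigma}(f_\tau(n))\cdot a_y(G_\sigma0),$$

which equals $k\,d_\tau(n)+\langle p_i(n),d'\rangle$, as required.

Finally, substitute $G_{\alpha_0(x)}k_x$ for each $x\in\Gamma$. By Lemma 13 and (4), $U_0-V_0$ becomes a nonzero linear form in the numbers $k_x$. The variable standing for $1$ receives the value $t_\iota k_1$, and $t_\iota\neq0$. Put $k_1=1/t_\iota$ and choose the other $k_x$ so that the form does not vanish. ∎

Lemmas 13, 15 and 16 together give the following.

**Theorem 17.** The relation $U_0\approx V_0$ holds iff $m_{U_0}=m_{V_0}$, iff $E^z(U_0,\alpha_0)=E^z(V_0,\alpha_0)$ over $J$ for all $z\in\Gamma$. In particular, $\approx$ is decidable.

## 6 Equivalence and Improvement

**Putting the Stages Together.** We can now state the main theorem.

**Theorem 18.** Let $t,u$ be closed terms of the same type, and let $\lambda\Gamma.M$ and $\lambda\Gamma.M'$ be the normal forms of $t^{\mathrm{fin}}$ and $u^{\mathrm{fin}}$. The following are equivalent.

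1. *Cost equivalence:* $t\equiv u$.
2. *Agreement:* $M$ and $M'$ agree.
3. *Equality of multiplicities:* at every state of $\Gamma$, their outcomes have the same head and their bills have the same interpretation $m$.

If $t,u$ are tick-free and η-long, these are also equivalent to:

4. *Typed interaction equivalence* of $t$ and $u$.

All these conditions are decidable.

*Proof.* $(1\Leftrightarrow2)$. By Lemma 3 and Propositions 8 and 11.

$(2\Leftrightarrow3)$. By Theorem 17.

$(1\Leftrightarrow4)$. By Proposition 2.

To decide (2), list the states of $\Gamma$, compute the outcomes by Lemma 7, and compare their bills by Theorem 17. ∎

**Corollary 19.** The following are decidable.

1. Whether two tick-free terms take the same number of β-steps in all typed tick-free contexts.
2. Equality in the canonical term model over constants $c:o$ and $f:o\to o$. That is, whether two closed simply typed terms without recursion have the same normal form on all closed arguments built from $c$ and $f$.

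*Proof.* The first item follows from Proposition 2. For the second, read $c$ as $\top$ and $f$ as the tick. If arguments containing $\Omega$ separate two such terms, then so do the arguments with $\Omega$ replaced by $\checkmark^l\top$, for large $l$. So equality in the model is $\equiv$. ∎

**The Preorder Is Undecidable.** Extrapolation preserves equations but not inequalities, and no other method can take its place.

**Theorem 20.** Improvement and typed interaction improvement are undecidable, already for tick-free terms of order three without recursion.

*Proof.* It is undecidable whether an integer polynomial $D$ has a root in $\mathbb N^l$ [13]. Write $D^2-1=P-Q$, where $P,Q$ have natural coefficients. Then $D$ has no root iff $Q\le P$ on $\mathbb N^l$.

Let $\widehat P,\widehat Q$ be built from variables $x_i:(o\to o)\to o\to o$ by Church addition and multiplication. With $I=\lambda v.v$, consider the η-long normal forms of

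$$t=\lambda\vec x fz.\,f\big(x_1I(\cdots x_lI(\widehat Pf(\widehat QIz)))\big),\qquad u=\lambda\vec x fz.\,f\big(x_1I(\cdots x_lI(\widehat PI(\widehat Qfz)))\big).$$

Apply them to finite closed arguments. If $f$ or some $x_iI$ is constant, the two costs coincide.

Otherwise $f$ is the shift by some $k\in\mathbb N$. By the shape of its normal form, each $x_i$ sends the shift by $j$ to the shift by $n_ij+k_i$, for some $n_i,k_i\in\mathbb N$. Church addition and multiplication add and multiply these slopes. The costs are therefore $k_0+P(\vec n)k$ and $k_0+Q(\vec n)k$, for a common $k_0\in\mathbb N\cup\{\infty\}$.

Every $\vec n$ occurs with $k=1$ and $k_0$ finite. By Lemma 3, $t\sqsubseteq u$ iff $Q\le P$ on $\mathbb N^l$. Proposition 2 transfers this to interactions. ∎

## 7 Conclusions

Typed contexts observe a term through a finite sequential algorithm and the multiplicities attached to its moves. This makes cost equivalence decidable at every type, although a type may have infinitely many equivalence classes. The procedure is non-elementary, as it must be, since convertibility at type $o\to o\to o$ already is [19].

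With Booleans encoded as $o\to o\to o$, the theorem compares programs of finitary PCF in contexts that have first-class control, as in [5, 8]. It does not apply to the contexts of PCF itself, where Loader's theorem [11] is an obstacle even before costs are counted.

**Future Work.**

- *Arbitrary checkers terms.* Our result on interactions concerns η-long black terms. For other terms, the colours of the caller become part of the data.
- *Traces.* With several distinct ticks, costs form a free monoid. Section 5 relies on commutativity and would have to be replaced.
- *Sharing.* Continuation-passing translations suggest a version for call-by-value with control. Call-by-need requires a different account of repeated calls.

## A Proofs of Section 2

*Proof of Lemma 3.* (1) Interpret types by the finite posets of monotone functions over $\bot<\top$, with ticks as identities and $\mu$ as least fixed point. This model is adequate: a program terminates iff it denotes $\top$ [16, 21].

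Replace each $\mu x^A.s$ other than $\Omega$, innermost first, by its $l$-th iterate from $\Omega_A=\lambda\vec y.\Omega$, where $l$ is the size of the poset for $A$. Denotations in this model are unchanged, so a program $P$ terminates iff $P^{\mathrm{fin}}$ does.

A terminating evaluation of $P^{\mathrm{fin}}$ never brings an inserted $\Omega_A$ to head position. So $P$ performs the same β-steps and ticks, together with unfoldings of $\mu$. The replacement commutes with plugging a term into a context, whence $t\equiv t^{\mathrm{fin}}$. It also lets us restrict to finite contexts, and it works equally for checkers terms.

(2) Necessity is immediate. For sufficiency, let $R$ be the logical relation on finite closed terms with $P\,R\,P'$ iff $[\![P']\!]\le[\![P]\!]$ at type $o$. Every finite closed term is related to itself. If $\vec b\,R\,\vec b'$, the hypothesis gives

$$[\![u\vec b']\!]\le[\![t\vec b']\!]\le[\![t\vec b]\!],$$

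so $t\,R\,u$. Now apply $\lambda x.C\langle x\rangle$, for any finite context $C$. ∎

*Proof of Proposition 2.* (1) Given a context with ticks, paint it black and replace each $\checkmark s$ by $(\lambda_\circ x.x)\bullet s$. On black tick-free terms, its interaction count is the original cost. So interaction improvement implies $\sqsubseteq$.

For the converse we may assume that terms and contexts are finite, since the replacement above preserves being η-long. We translate checkers terms by passing the colour of each application as a Boolean. Put

$$o^*=o,\qquad(A\to B)^*=(o\to o\to o)\to A^*\to B^*,\qquad \bullet^*=\lambda vw.v,\qquad\circ^*=\lambda vw.w.$$

Let $[e]_\bullet v=e\,v\,(\checkmark v)$ and $[e]_\circ v=e\,(\checkmark v)\,v$. For a colour $\gamma$, define

$$(\lambda_\gamma x.s)^*=\lambda e\,x\,\vec y.\,[e]_\gamma(s^*\vec y),\qquad(s\cdot^\gamma s')^*=s^*\,\gamma^*\,s'^*,$$

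leaving variables, $\top$ and $\Omega$ unchanged. By induction on evaluation, $[\![P^*]\!]$ is the interaction count of a finite program $P$.

Black β-steps inside a black term $t$ preserve $[\![t^*]\!]$ and preserve being η-long, so we may assume $t$ normal. Define coercions between $A$ and $A^*$ by induction on $A$:

$$\mathrm{up}\,g=\lambda e_1x_1\dots e_nx_n.\,[e_1]_\bullet\cdots[e_n]_\bullet\big(g\,(\mathrm{down}\,x_1)\cdots(\mathrm{down}\,x_n)\big),$$

$$\mathrm{down}\,g=\lambda x_1\dots x_n.\,g\,\bullet^*(\mathrm{up}\,x_1)\cdots\bullet^*(\mathrm{up}\,x_n).$$

An induction on η-long black normal forms $s$ with free variables $\vec x$ gives $s^*=_{\beta\eta}\mathrm{up}(s\{\vec x{:=}\mathrm{down}\,\vec x\})$. Hence the interaction count of $C\langle t\rangle$ is $\mathrm{cost}(C^*\langle\mathrm{up}\,t\rangle)$. The context $C^*\langle\mathrm{up}\,\langle\cdot\rangle\rangle$ does not depend on $t$, so $\sqsubseteq$ implies interaction improvement.

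(2) Obtain $t^\checkmark$ by replacing each $\lambda x.s$ by $\lambda x\vec y.\checkmark(s^\checkmark\vec y)$, with $\vec y$ chosen so that $s\vec y$ has type $o$. A tick-free program $P$ takes $\mathrm{cost}(P^\checkmark)$ β-steps. This gives the implication from right to left.

Conversely, let $C$ be a context with ticks and let $i,j\ge1$. Wrap the body of each abstraction of $C$ in $i-1$ applications of the identity, and replace each tick by $j$ such applications. This gives a tick-free context $C_{i,j}$ with the same termination behaviour.

If $C\langle t\rangle$ terminates, then $C_{i,j}\langle t\rangle$ takes $i\,a_t+j\,b_t+c_t$ β-steps. Here $b_t$ counts the ticks in the evaluation of $C\langle t\rangle$, while $a_t$ and $c_t$ count its β-steps on abstractions coming from $C$ and from $t$, respectively. Equality with the count for $u$ at all $i,j$ forces $b_t=b_u$ and $c_t=c_u$. Since $\mathrm{cost}(C\langle t^\checkmark\rangle)=b_t+c_t$, we obtain $t^\checkmark\equiv u^\checkmark$. ∎
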